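\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\allowdisplaybreaks

\begin{document}
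\begin{center}
\textbf{A LINDEBERG--FELLER THEOREM FOR COUNTING FUNCTIONS\\ RELATED TO UNIMODULAR LATTICES AND BOREL SETS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{quote}\small
\textbf{Abstract.} Let $\Lambda$ be a random unimodular lattice of fixed dimension $n\ge5$, and let $A_N\subset\R^n$ be Borel sets whose volume tends to infinity and is spread over many dyadic sectors. We prove that $\#(\Lambda\cap A_N)$ satisfies a central limit theorem if the cosine transform of $A_N$ satisfies a Lindeberg condition, and that for $n\ge6$ this condition is also necessary. No regularity, boundedness or tessellation of the sets is assumed. In particular, the central limit theorem holds for \emph{every} sequence of Borel subsets of the region $\|\mathbf x\|^p\|\mathbf y\|^q\le1$ in $\R^p\times\R^q$ whose volumes tend to infinity. The main tool is a fourth moment theorem for stationary fields whose spectrum is spread over many dyadic boxes.
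\end{quote}

\section{Introduction}

The basic theorems of the probabilistic geometry of numbers ask nothing of a set except that it be measurable. Let $X_n=\SL(n,\R)/\SL(n,\Z)$ be the space of unimodular lattices in $\R^n$, $n\ge3$, with its invariant probability measure $\mu$. Let $A\subset\R^n\setminus\{0\}$ be a Borel set of finite volume. By the theorems of Siegel \cite{siegel} and Rogers \cite{rogers}, the counting function $\#(\Lambda\cap A)$ has mean $\vol(A)$ and variance
\[
\sigma(A)^2=\sum_{\substack{a\ge1,\ b\ne0\\ \gcd(a,b)=1}}\vol\left(a^{-1}A\cap b^{-1}A\right)\asymp\vol(A).
\]
Schmidt \cite{schmidt60} deduced that, along any increasing family of Borel sets, almost every lattice has discrepancy $O(\vol(A)^{1/2+\eps})$.

The known central limit theorems (CLT's) are much more special. Dolgopyat, Fayad and Vinogradov \cite{DFV} and Bj\"orklund and Gorodnik \cite{BG2} treated domains arising in Diophantine approximation. Bj\"orklund and Gorodnik \cite{BG3} treated domains defined by products of linear forms. Holm \cite{holm} proved a CLT for symplectic lattices and the domains
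\[
\Omega_T=\left\{(\mathbf x,\mathbf y)\in\R^d\times\R^d:1\le\|\mathbf x\|\,\|\mathbf y\|\le2,\ 1\le\|\mathbf y\|<T\right\},\qquad d\ge4.
\]
Further results of this kind are in \cite{ADG,BFG,das}. In all of these works the domain is assembled from images of piecewise smooth tiles under diagonal matrices. The proofs smooth the tiles and then use quantitative mixing or equidistribution, as in \cite{BEG}, so they do not apply to a general Borel set. The method of moments does not apply either, because Rogers' formula only gives the moments of order less than $n$. That obstacle disappears when $n\to\infty$, a regime studied in \cite{SS} and \cite{klartag}.

In this article we keep $n$ fixed and give a necessary and sufficient condition for the CLT within a large class of Borel sets. Recall that the classical theorem of Lindeberg and Feller has two ingredients: a standing assumption that no summand carries a positive proportion of the variance, and a tail condition which then decides the matter. Our theorem has the same form. The summands are replaced by the \emph{dyadic sectors}
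\[
C_{\mathbf k}=\left\{x\in\R^n:2^{k_i}\le|x_i/x_1|<2^{k_i+1}\text{ for }i=2,\dots,n-1\right\},\qquad\mathbf k\in\Z^{n-2},
\]
and the tail condition concerns the cosine transform
\[
c_A(\xi)=\int_A\cos(2\pi x\cdot\xi)\dd x .
\]

\begin{theorem}\label{main}
Let $n\ge5$. Let $A_N\subset\R^n\setminus\{0\}$ be Borel sets of finite volume $V_N\to\infty$ such that
\begin{equation}\label{sector}
\sup_{\mathbf k}\vol(A_N\cap C_{\mathbf k})=o(V_N).
\end{equation}
Suppose that for every $\eps>0$,
\begin{equation}\label{lind}
\frac1{V_N}\int_{\{|c_{A_N}|>\eps\sqrt{V_N}\}}c_{A_N}(\xi)^2\dd\xi\longrightarrow0 .
\end{equation}
Then, for $\Lambda$ distributed according to $\mu$,
\begin{equation}\label{clt}
\frac{\#(\Lambda\cap A_N)-V_N}{\sigma(A_N)}\Longrightarrow N(0,1).
\end{equation}
Conversely, if $n\ge6$, then \eqref{sector} and \eqref{clt} imply \eqref{lind}.
\end{theorem}

Both conditions often follow from the location of the sets alone.

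\begin{cor}\label{cor}
Let $n\ge5$, and let $A_N\subset\R^n\setminus\{0\}$ be Borel sets of finite volume $V_N\to\infty$. Then \eqref{clt} holds in each of the following cases.
\begin{itemize}
\item[i)] All $A_N$ lie in $\bigcup_{t\in\R}a_tB$, where $B$ is a bounded set and $\{a_t\}$ is a non-trivial one-parameter group of diagonal matrices in $\SL(n,\R)$.
\item[ii)] $A_N\subset\{x\in[-T_N,T_N]^n:|x_1\cdots x_n|\le1\}$, where $T_N\ge2$ and $V_N/\log T_N\to\infty$.
\item[iii)] $\sup_{k\in\Z}\vol\{x\in A_N:2^k\le|x_2/x_1|<2^{k+1}\}\to0$.
\end{itemize}
\end{cor}

Case i) includes the region $\|\mathbf x\|^p\|\mathbf y\|^q\le c$ in $\R^p\times\R^q$ and its weighted variants. Thus, on $X_{2d}$ with $d\ge3$, the CLT holds not only for the domains $\Omega_T$, but for all their Borel subsets of large volume. To our knowledge, this is the first such result in fixed dimension with no regularity assumption.

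\medskip\noindent\textsc{Remarks.}

1) Since $\mu$ is invariant, the coordinates in \eqref{sector} may be chosen freely and may depend on $N$.

2) Condition \eqref{lind} holds if the additive energy $\|\one_{A_N}*\one_{A_N}\|_2^2$ is $o(V_N^2)$. It does not follow from \eqref{sector}. For example, let $A_N$ be the union of the unit balls centered at $(2^j,4^j,0,\dots,0)$, $1\le j\le N$. Then \eqref{sector} holds, but a positive proportion of $\int c_{A_N}^2$ stays in a fixed ball, so \eqref{lind} fails. For $n\ge6$, \eqref{clt} therefore fails for these sets.

3) We do not claim that \eqref{sector} is necessary. It excludes thin spherical shells, about which our method says nothing. We also obtain no rate of convergence. The restrictions $n\ge5$ and $n\ge6$ come from our use of fourth and fifth moments. We have not proved the symplectic analogue, for which one would need a counterpart of Proposition \ref{cumformula}.

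\medskip
The proof uses neither diagonal flows nor mixing. Instead, we let $\R^{n-1}$ act on $X_n$ by shears in the last coordinate. The frequencies of a rough set under this action may be arbitrarily large, but their \emph{ratios} are the slopes $x_i/x_1$. Hence \eqref{sector} forces the spectral measure of the counting function to be spread over many scales. We show that for such a spectrum, fourth cumulants suffice to prove a CLT.

To state this, call a sequence $(W_N)$ of real random variables with mean zero and bounded variance \emph{asymptotically normal} if $\E e^{itW_N}-\exp(-t^2\|W_N\|_2^2/2)\to0$ for all $t\in\R$. A \emph{dyadic box} is a set $\{\omega\in\R^m:2^{k_i}\le|\omega_i|<2^{k_i+1}\text{ for all }i\}$ with $k_i\in\Z$. A measure preserving action of $\R^m$ will always be assumed to induce a strongly continuous representation $(T^t)$ on $L^2$. The \emph{spectral measure} $\nu_W$ of $W\in L^2$ is defined by $\langle T^tW,W\rangle=\int e(t\cdot\omega)\dd\nu_W(\omega)$, where $e(x)=e^{2\pi ix}$.

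\begin{theorem}\label{fourth}
Fix $m\ge1$. For each $N$, let $\R^m$ act on a probability space, preserving the measure, and let $W_N\in L^4$ be real with mean zero. Assume that $\sup_N\|W_N\|_2<\infty$, that $\nu_{W_N}$ gives no mass to the coordinate hyperplanes, and that
\[
\sup_{D\text{ dyadic box}}\nu_{W_N}(D)\longrightarrow0,\qquad
\sup_{t_1,\dots,t_4\in\R^m}\left|\cum_4\left(T^{t_1}W_N,\dots,T^{t_4}W_N\right)\right|\longrightarrow0 .
\]
Then $(W_N)$ is asymptotically normal.
\end{theorem}

For $m=1$ this is close to the CLT for lacunary series \cite{SZ} and its martingale proofs. For $m\ge2$ different parts of $W_N$ are martingales for different filtrations, and the difficulty is to find their joint law; compare \cite{volny}. We do this with a filtration by Kronecker factors. Spectral conditions forcing a process to be Gaussian go back to Foia\c s and Str\u atil\u a \cite{FS}, see also \cite{parreau}. The term ``fourth moment theorem'' comes from the result of Nualart and Peccati \cite{NP} on Wiener chaos.

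\textsc{Section 2} collects preliminaries, and \textsc{Section 3} estimates the fourth cumulant of a Siegel transform. We prove Theorem \ref{fourth} in \textsc{Section 4}, and Theorem \ref{main} and Corollary \ref{cor} in \textsc{Section 5}.

\section{Preliminaries}

Throughout, $n\ge5$ is fixed and implied constants may depend on $n$. We write $\F f(\xi)=\int f(x)e(-x\cdot\xi)\dd x$ for the Fourier transform. The \emph{Siegel transform} of $f\in L^1(\R^n)$ and its centered version are
\[
\widehat f(\Lambda)=\sum_{v\in\Lambda\setminus\{0\}}f(v),\qquad S(f)=\widehat f-\int_{\R^n}f .
\]

\subsection{Rogers' Formula}
Call a subgroup $M\subset\Z^k$ \emph{admissible} if it is primitive and lies in no coordinate hyperplane. If the columns of the $k\times r$ matrix $(m_{ij})$ form a basis of $M$, put
\[
I_M(f_1,\dots,f_k)=\int_{(\R^n)^r}\prod_{i=1}^kf_i\Big(\sum_{j=1}^rm_{ij}y_j\Big)\dd y_1\cdots\mathrm{d} y_r .
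\]
This does not depend on the basis.

\begin{theorem}[\cite{rogers}]\label{rogersthm}
For $k<n$ and non-negative Borel functions $f_1,\dots,f_k$,
\[
\int_{X_n}\widehat{f_1}\cdots\widehat{f_k}\dd\mu=\sum_{M\subset\Z^k\text{ admissible}}I_M(f_1,\dots,f_k).
\]
\end{theorem}

To obtain this form of the formula, note that a $k$-tuple of non-zero lattice vectors can be written as $(\sum_jm_{ij}y_j)_i$ for a unique $M$ and, once its basis is fixed, unique linearly independent $y_j\in\Lambda$. The mean of a sum over linearly independent $r$-tuples is the Lebesgue integral.

The Siegel transform of a bounded, rapidly decreasing function lies in $L^p(X_n)$ for $p<n$, by \cite[Lemmas 3.1 and 3.10]{EMM}. So the formula holds for Schwartz functions, with absolute convergence.

The orthogonal complement $M^\perp\subset\Z^k$ satisfies
\begin{equation}\label{dualM}
I_M(f_1,\dots,f_k)=I_{M^\perp}(\F f_1,\dots,\F f_k)
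\end{equation}
for Schwartz functions. Indeed, a change of variables in $\mathrm{GL}(k,\Z)$ reduces this to Fourier inversion for a coordinate subspace.

\subsection{The Centered Siegel Transform}
Let $Zf(x)=\sum_{c\ge1}f(cx)$. Since $\|f(c\,\cdot)\|_p=c^{-n/p}\|f\|_p$, the operator $Z$ is bounded on $L^p(\R^n)$ for $1\le p<n$. By M\"obius inversion it has a bounded inverse there. The map $S$ annihilates odd functions, and for even $f,g\in L^1\cap L^2$, Theorem \ref{rogersthm} gives
\begin{equation}\label{second}
\langle S(f),S(g)\rangle=\frac2{\zeta(n)}\langle Zf,Zg\rangle .
\end{equation}
Hence $S$ extends to a bounded operator $L^2(\R^n)\to L^2(X_n)$. We also have $\|S(f)\|_1\le2\|f\|_1$. By Poisson summation and density,
\begin{equation}\label{poisson}
S(f)(\Lambda)=S(\F f)(\Lambda^*)\qquad(f\in L^2)
\end{equation}
almost everywhere, where $\Lambda^*$ is the dual lattice. The map $\Lambda\mapsto\Lambda^*$ preserves $\mu$.

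\begin{lemma}\label{fifth}
Let $n\ge6$. If $|f|\le C\one_E$ with $\vol(E)\le C$, then $\|S(f)\|_5\ll_C1$.
\end{lemma}

\begin{proof}
Let $M\subset\Z^5$ have rank $r$ and covolume $d(M)$. Some $r\times r$ minor of its basis matrix is $\gg d(M)$. Keeping only the corresponding $r$ factors, we get $I_M(\one_E,\dots,\one_E)\ll d(M)^{-n}\vol(E)^r$. By \cite{schmidt68}, there are $O(H^5)$ primitive subgroups of $\Z^5$ of covolume at most $H$. So the sum over $M$ is $O_C(1)$.
\end{proof}

\subsection{Flat Sequences}
From now on, functions on $\R^n$ are real and even unless we say otherwise. The Fourier transform is an involution on this class.

\begin{definition}
A bounded sequence $(f_N)$ in $L^2(\R^n)$ is \emph{flat} if $\int_{\{|f_N|>\eps\}}f_N^2\to0$ for every $\eps>0$.
\end{definition}

A bounded sequence is flat if and only if $\langle f_N,g_N\rangle\to0$ for every sequence $(g_N)$ bounded in $L^1\cap L^2$. For one direction, split $f_N$ at height $\eps$. For the other, take $g_N=f_N\one_{\{|f_N|>\eps\}}$. In particular, the flat sequences form a vector space.

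\begin{lemma}\label{truncate}
If $(f_N)$ is flat, there are $r_N$ such that $\|r_N\|_1+\|r_N\|_2\to0$ and $\|f_N-r_N\|_\infty\to0$. If $(\F f_N)$ is also flat, there are $f_N'$ such that
\[
\|f_N-f_N'\|_2+\|f_N'\|_\infty+\|\F f_N'\|_\infty\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Take $r_N=f_N\one_{\{|f_N|>\eps_N\}}$ with $\eps_N\to0$ slowly, and note that $\|r_N\|_1\le\eps_N^{-1}\|r_N\|_2^2$. For the second claim, let $s_N$ be obtained from $\F f_N$ in the same way, and put $f_N'=f_N-r_N-\F s_N$. Then $\|f_N'\|_\infty\le\|f_N-r_N\|_\infty+\|s_N\|_1$ and $\|\F f_N'\|_\infty\le\|\F f_N-s_N\|_\infty+\|r_N\|_1$.
\end{proof}

\section{The Fourth Cumulant of a Siegel Transform}

Let $\B$ be the space of real even $f\in L^2(\R^n)$ for which
\[
[f]:=\|f\|_4+\|\F f\|_4<\infty,
\]
with norm $\|f\|_2+[f]$. Multiplying and convolving with Gaussians shows that Schwartz functions are dense in $\B$.

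For a primitive $M\subset\Z^4$ of rank two, let $p_{ij}$ be the $2\times2$ minors of a basis matrix. They determine $M$ and satisfy the Pl\"ucker relation $p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=0$. Let $\G$ be the set of those $M$ for which all six minors are non-zero. It is stable under $M\mapsto M^\perp$.

\begin{prop}\label{cumformula}
There are numbers $c_M$ with $\sum_{M\in\G}c_M<\infty$ such that
\begin{equation}\label{cM}
|I_M(f_1,\dots,f_4)|\le c_M\prod_{i=1}^4\|f_i\|_2\qquad(M\in\G).
\end{equation}
Moreover,
\begin{equation}\label{rosenthal}
\|S(f)\|_4\ll\|f\|_2+[f]\qquad(f\in\B),
\end{equation}
and for $f_1,\dots,f_4\in\B$,
\begin{align}\label{cumeq}
\cum_4\big(S(f_1),\dots,S(f_4)\big)={}&\frac8{\zeta(n)}\int\prod_{i=1}^4Zf_i+\frac8{\zeta(n)}\int\prod_{i=1}^4Z\F f_i+\sum_{M\in\G}I_M(f_1,\dots,f_4)\\
&+O\Big(\max_\pi\|f_{\pi(1)}\|_4\|f_{\pi(2)}\|_4\|\F f_{\pi(3)}\|_4\|\F f_{\pi(4)}\|_4\Big),\nonumber
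\end{align}
where $\pi$ runs over the permutations of $\{1,2,3,4\}$.
\end{prop}

\begin{proof}
First let the $f_i$ be Schwartz functions. Each admissible $M$ is, in a unique way, a direct sum of indecomposable subgroups supported on the blocks of a partition of the indices, and $I_M$ factors accordingly. Comparing Theorem \ref{rogersthm} with the formula for moments in terms of cumulants, we see that the cumulant is the sum of $I_M$ over the indecomposable admissible $M\subset\Z^4$. These are of four kinds.

\emph{Rank one.} Here $M=\Z c$, where $c$ is primitive and has no zero entry, and $I_M=\int\prod_if_i(c_iy)\dd y$. The sum over $\pm c$ is the first term in \eqref{cumeq}.

\emph{Rank three.} Here $M^\perp$ is of the previous kind. By \eqref{dualM} we obtain the second term.

\emph{Rank two, no minor zero.} The Cauchy--Schwarz inequality gives $|I_M|\le|p_{12}p_{34}|^{-n/2}\prod_i\|f_i\|_2$, and the same with $p_{13}p_{24}$. So \eqref{cM} holds with $c_M=P^{-n/2}$, where $P=\max\{|p_{12}p_{34}|,|p_{13}p_{24}|\}$. By the Pl\"ucker relation and the divisor bound, each value of $P$ arises from $O_\eps(P^{1+\eps})$ subgroups. Hence $\sum c_M$ converges for $n\ge5$.

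\emph{Rank two, some minor zero.} If the four rows of the basis matrix lie on two lines, then $M$ is decomposable. So exactly one minor vanishes, say $p_{12}$. In a suitable basis the rows are $(a,0)$, $(b,0)$, $(c_3,d_3)$, $(c_4,d_4)$ with $abd_3d_4\ne0$. Then
\[
I_M=\int f_1(ax)f_2(bx)h(x)\dd x,\qquad h(x)=\int f_3(c_3x+d_3y)f_4(c_4x+d_4y)\dd y .
\]
The value $h(x)$ is the convolution of $f_3(d_3\,\cdot)$ and $f_4(d_4\,\cdot)$ at the point $p_{34}x/(d_3d_4)$. By Plancherel's theorem and H\"older's inequality,
\[
\|h\|_2\le\left|\frac{d_3d_4}{p_{34}}\right|^{n/2}|d_3d_4|^{-3n/4}\|\F f_3\|_4\|\F f_4\|_4 .
\]
Put $Q=|abd_3d_4|=|p_{13}p_{24}|=|p_{14}p_{23}|$. It follows that
\[
|I_M|\le Q^{-n/4}|p_{34}|^{-n/2}\|f_1\|_4\|f_2\|_4\|\F f_3\|_4\|\F f_4\|_4 .
\]
Each pair $(Q,p_{34})$ arises from $O_\eps(Q^\eps)$ subgroups. The sum converges for $n\ge5$ and gives the error term.

This proves \eqref{cumeq} for Schwartz functions. Since $\|S(f)\|_4^4=3\|S(f)\|_2^4+\cum_4(S(f))$, we get \eqref{rosenthal} for them as well. Both extend to $\B$ by density.
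\end{proof}

By \eqref{cM}, the identity \eqref{dualM} holds for all $f_i\in L^2$ when $M\in\G$. We bound the terms with $M\in\G$ by the Cauchy--Schwarz argument familiar from the counting of four-term progressions \cite{gowers}.

\begin{lemma}\label{generic}
Let $M\in\G$, and let $f\in L^1\cap L^\infty$ be non-negative. If $f,g_2,g_3,g_4$ have $L^2$ norm at most $1$, then
\[
|I_M(f,g_2,g_3,g_4)|\ll_M\left(\|f\|_\infty\|\F f\|_4^2\right)^{1/4}.
\]
\end{lemma}

\begin{proof}
After a real linear change of variables and dilations of the $g_i$, it suffices to bound
\[
I=\int g_4(x)\int f(y)\,g_2(y+t_2x)\,g_3(y+t_3x)\dd y\dd x,
\]
where $t_2,t_3$ are distinct and non-zero. Write $\Delta_hg(y)=|g(y)g(y+h)|$. The Cauchy--Schwarz inequality in $x$ gives $|I|^2\le\int K(h)\dd h$, where
\[
K(h)=\iint\Delta_hf(y)\,\Delta_hg_2(y+t_2x)\,\Delta_hg_3(y+t_3x)\dd y\dd x .
\]
Fix the argument of the first or of the second factor, and apply the Cauchy--Schwarz inequality to the other two. This gives
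\[
K(h)\ll_M\min\big\{\|\Delta_hf\|_1\|\Delta_hg_2\|_2,\ \|\Delta_hf\|_2\|\Delta_hg_2\|_1\big\}\,\|\Delta_hg_3\|_2 .
\]
We have $\int\|\Delta_hg_i\|_2^2\dd h\le1$, $\|\Delta_hg_2\|_1\le1$ and $\|\Delta_hf\|_2\le\|f\|_\infty$. Since $f\ge0$, the function $\rho(h)=\|\Delta_hf\|_1$ equals $f*f$, so $\|\rho\|_2=\|\F f\|_4^2$. Use the first bound where $\rho\le\eps$ and the second elsewhere. Then
\[
|I|^2\ll_M\eps+\|f\|_\infty\vol\{\rho>\eps\}^{1/2}\le\eps+\eps^{-1}\|f\|_\infty\|\F f\|_4^2 .
\]
The lemma follows by optimizing $\eps$.
\end{proof}

\section{A Central Limit Theorem for Stationary Fields}

In this section we prove Theorem \ref{fourth}. No lattices are involved. The main step is Proposition \ref{adding}, which adds a variable with spread spectrum to a process already known to be Gaussian.

\subsection{A Martingale along Kronecker Factors}
Let $\Gamma\simeq\Z^r$ act on a probability space, preserving the measure. Its \emph{Kronecker factor} $\K$ is the $\sigma$-algebra generated by the eigenfunctions. We use the following standard facts, none of which requires ergodicity. Here $B$ runs through cubes in $\Gamma$ whose sides tend to infinity.
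\begin{itemize}
\item[1)] $L^2(\K)$ is the closed span of the eigenfunctions. The projection of $U$ on the eigenspace of a character $\chi$ is $\lim_B|B|^{-1}\sum_{\gamma\in B}\overline{\chi(\gamma)}\,\gamma U$.
\item[2)] Consequently, for real $U$, the variable $\E[U\mid\K]$ lies in the closed real span of the translates of $U$.
\item[3)] If $\E[U\mid\K]=\E[W\mid\K]=0$, then $|B|^{-2}\sum_{\gamma,\gamma'\in B}|\langle\gamma U,\gamma'W\rangle|\to0$, by Wiener's lemma.
\end{itemize}

Now let $\Z^J$ act, with generators $\tau_1,\dots,\tau_J$. For $1\le j\le J$, let $\K_j$ be the Kronecker factor of $\Gamma_j=\langle\tau_j,\dots,\tau_J\rangle$. Let $\K_0$ be trivial and let $\K_{J+1}$ be the full $\sigma$-algebra. These $\sigma$-algebras increase with $j$.

\begin{lemma}\label{martingale}
Let $F,G\in L^2$ be real with mean zero, and let $H$ be the closed real span of their translates. Assume the following.
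\begin{itemize}
\item[a)] For all $U,W\in H$ we have $\|U\|_4^4\le3\|U\|_2^4$, and for every finitely supported $w:\Z^J\to\mathbf C$,
\begin{multline*}
\Big\|\sum_\gamma w_\gamma\,\gamma\big(UW-\langle U,W\rangle\big)\Big\|_2^2\\
\le\sum_{\gamma,\gamma'}w_\gamma\overline{w_{\gamma'}}\Big(\langle\gamma U,\gamma'U\rangle\langle\gamma W,\gamma'W\rangle+\langle\gamma U,\gamma'W\rangle\langle\gamma W,\gamma'U\rangle\Big).
\end{multline*}
\item[b)] The translates of $G$ are jointly Gaussian.
\item[c)] $\|\E[F\mid\K_j]\|_2^2=\frac j{J+1}\|F\|_2^2$ for $1\le j\le J$.
\end{itemize}
Then
\[
\left|\E e^{i(F+G)}-e^{-\|F+G\|_2^2/2}\right|\ll J^{-1/2}\left(\|F\|_2+\|G\|_2\right)^3 .
\]
\end{lemma}

\begin{proof}
Put $F_j=\E[F\mid\K_j]$ and $G_j=\E[G\mid\K_j]$. Fix $0\le j\le J$ and let
\[
U=F_{j+1}-F_j,\qquad W=G_{j+1}-G_j,\qquad\alpha=\|U\|_2=\frac{\|F\|_2}{\sqrt{J+1}},\qquad\beta_j=\|W\|_2 .
\]
By 2), both $U$ and $W$ lie in $H$, and $W$ lies in the Gaussian space spanned by the translates of $G$. We claim that
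\begin{equation}\label{cond}
\E[U^2\mid\K_j]=\alpha^2,\qquad\E[UW\mid\K_j]=\langle U,W\rangle,\qquad\E[e^{iW}\mid\K_j]=e^{-\beta_j^2/2}.
\end{equation}

This is clear for $j=0$. For $j\ge1$, we have $\E[U\mid\K_j]=\E[W\mid\K_j]=0$, so 3) applies to $\Gamma_j$. In a), take $w=|B|^{-1}\overline\chi\,\one_B$ with $B\subset\Gamma_j$. The right-hand side tends to $0$, so $UW-\langle U,W\rangle$ is orthogonal to every eigenfunction of $\Gamma_j$. The same holds for $U^2-\alpha^2$. Finally, the covariance of $\gamma e^{iW}$ and $\gamma'e^{iW}$ is $e^{-\beta_j^2}(e^{\langle\gamma W,\gamma'W\rangle}-1)$, which is at most $|\langle\gamma W,\gamma'W\rangle|$ in absolute value. So the same argument applies to $e^{iW}-e^{-\beta_j^2/2}$. This proves \eqref{cond}.

We now use Lindeberg's replacement argument. For real $u,w$,
\[
e^{i(u+w)}=e^{iw}+iu-uw-\tfrac12u^2+O\left(|u|(u^2+w^2)\right).
\]
Apply this to $(U,W)$, and also to a Gaussian pair with the same covariance. In both cases the error has mean $O(\alpha(\alpha^2+\beta_j^2))$, by a). Hence \eqref{cond} gives
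\[
\left\|\E\big[e^{i(U+W)}\mid\K_j\big]-e^{-\|U+W\|_2^2/2}\right\|_1\ll\alpha(\alpha^2+\beta_j^2),
\]
and therefore
\[
\E e^{i(F_{j+1}+G_{j+1})}=e^{-\|U+W\|_2^2/2}\,\E e^{i(F_j+G_j)}+O\left(\alpha(\alpha^2+\beta_j^2)\right).
\]
Iterate this over $j$. The increments are orthogonal and $\sum_j(\alpha^2+\beta_j^2)=\|F\|_2^2+\|G\|_2^2$, so the lemma follows.
\end{proof}

Note that the increments of $G$ need not be small. The third identity in \eqref{cond} handles them exactly, and it is the reason for using Kronecker factors rather than invariant $\sigma$-algebras.

\subsection{Passing to the Limit}

\begin{prop}\label{adding}
For each $N$, let $(T^s)_{s\in\R}$ be a probability preserving flow, and let $F_N,G_N\in L^4$ be real with mean zero and bounded variance. Assume that, as $N\to\infty$,
\begin{itemize}
\item[i)] the joint cumulant of any four variables of the form $T^sF_N$ or $T^sG_N$ tends to $0$, uniformly in the four times;
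\item[ii)] $\sum_{i=1}^pc_iT^{s_{i,N}}G_N$ is asymptotically normal, for all fixed $c_1,\dots,c_p\in\R$ and all sequences $s_{i,N}$;
\item[iii)] $\nu_{F_N}(\{0\})=0$, and $\eps_N:=\sup_k\nu_{F_N}\{2^k\le|\omega|<2^{k+1}\}\to0$.
\end{itemize}
Then $F_N+G_N$ is asymptotically normal.
\end{prop}

\begin{proof}
The hypotheses are unchanged if $F_N$ and $G_N$ are multiplied by a constant. So it suffices to show that for each fixed $J$,
\begin{equation}\label{goalJ}
\limsup_{N\to\infty}\left|\E e^{i(F_N+G_N)}-e^{-\|F_N+G_N\|_2^2/2}\right|\ll J^{-1/2},
\end{equation}
and in doing so we may pass to subsequences. Assume that $\|F_N\|_2^2\to a$. Write $a_j=ja/(J+1)$ and $\nu=\nu_{F_N}$.

By iii), there are $0<\lambda_1\le\dots\le\lambda_J$, depending on $N$, such that $\nu\{|\omega|\le\lambda_j\}\to a_j$. For every fixed $R\ge2$ we then also have
\begin{equation}\label{low}
\nu\{|\omega|\le\lambda_j/R\}\longrightarrow a_j .
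\end{equation}
Let $\nu_j$ be the restriction of $\nu$ to $\{|\omega|>\lambda_j\}$. An interval of length $2R\lambda_j$ has $\nu_j$-measure $O(\eps_N\log R)$. Hence, uniformly in integers $\ell\ne0$,
\[
\lambda_j\int_0^{1/\lambda_j}\Big|\int e(\ell s\omega)\dd\nu_j(\omega)\Big|^2\dd s\le\iint\min\Big\{1,\frac{\lambda_j}{|\omega-\omega'|}\Big\}\dd\nu_j(\omega)\dd\nu_j(\omega')\ll\frac1R+\eps_N\log R .
\]
The left-hand side therefore tends to $0$. Summing over $\ell$ with weights $2^{-|\ell|}$, we find times $s_j=s_{j,N}\in[0,1/\lambda_j]$ such that $\int e(\ell s_j\omega)\dd\nu_j\to0$ for every $\ell\ne0$. Together with \eqref{low}, this gives
\begin{equation}\label{corr}
\langle T^{\ell s_j}F_N,F_N\rangle\longrightarrow a_j\qquad(\ell\ne0).
\end{equation}

Let $\Z^J$ act through $\tau_j=T^{s_j}$. Along a subsequence, the stationary fields $(\gamma F_N,\gamma G_N)_{\gamma\in\Z^J}$ converge in law to a stationary field $(\gamma F,\gamma G)_{\gamma}$, realized on $(\R^2)^{\Z^J}$ with the shift action. By i), the fourth moments are bounded, so the first and second moments converge. We verify the hypotheses of Lemma \ref{martingale}.

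For finite linear combinations $U,W$ of translates, i) shows that both relations in a) hold before the limit as equalities up to $o(1)$. Their right-hand sides converge, and their left-hand sides are lower semicontinuous under convergence in law. This proves a) for such $U,W$. The first inequality shows that convergence in $L^2$ of such combinations implies convergence in $L^4$, so a) extends to $H$. Hypothesis b) follows from ii).

By \eqref{corr}, the spectral measure of $F$ under $\tau_j$ is $a_j\delta_0+(a-a_j)\,\mathrm{Leb}$. Every eigenfunction of $\Gamma_j$ is an eigenfunction of $\tau_j$, so $\|\E[F\mid\K_j]\|_2^2\le a_j$. Conversely, $s_i\le1/\lambda_j$ for $i\ge j$. By \eqref{low}, every finite set $B\subset\Gamma_j$ therefore satisfies
\[
\Big\||B|^{-1}\sum_{\gamma\in B}\gamma F\Big\|_2^2=\lim_{N\to\infty}\Big\||B|^{-1}\sum_{\gamma\in B}\gamma F_N\Big\|_2^2\ge a_j .
\]
So the projection of $F$ on the $\Gamma_j$-invariant functions already has squared norm at least $a_j$. This proves c), and Lemma \ref{martingale} gives \eqref{goalJ}.
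\end{proof}

\subsection{Proof of Theorem \ref{fourth}}
We use induction on $m$, starting from $m=0$. In that case the only dyadic box is the point $\R^0$, so the hypothesis says that $\|W_N\|_2\to0$, and the claim is trivial.

Let $m\ge1$, and let $\eps_N\to0$ so slowly that both suprema in the theorem are $o(\eps_N^4)$. Call $k\in\Z$ \emph{heavy} if $\nu_{W_N}\{2^k\le|\omega_1|<2^{k+1}\}>\eps_N$. There are $O(\eps_N^{-1})$ heavy integers. Fix an even smooth function $\psi\ge0$, supported in $\{1/2\le|u|\le2\}$, with $\sum_k\psi(2^{-k}u)=1$ for $u\ne0$. Put
\[
\theta_N(u)=\sum_{k\text{ or }k-1\text{ heavy}}\psi(2^{-k}u).
\]
Then $0\le\theta_N\le1$, and $\theta_N=1$ on every heavy dyadic range. Moreover, $\theta_N$ is supported on $O(\eps_N^{-1})$ dyadic ranges, and it is the Fourier transform of a real function $\kappa_N$ with $\|\kappa_N\|_1\ll\eps_N^{-1}$. Define
\[
G_N=\int_\R\kappa_N(s)\,T^{se_1}W_N\dd s,\qquad F_N=W_N-G_N .
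\]
Their spectral measures are $\theta_N(\omega_1)^2\nu_{W_N}$ and $(1-\theta_N(\omega_1))^2\nu_{W_N}$.

We apply Proposition \ref{adding} to the flow $T^{se_1}$. By multilinearity, all joint fourth cumulants of $\R^m$-translates of $F_N$ and $G_N$ tend to $0$ uniformly. This gives i), and iii) holds by construction.

For ii), let $W_N'=\sum_ic_iT^{s_{i,N}e_1}G_N$, and consider the action of the last $m-1$ coordinates. The spectral measure of $W_N'$ for this action is at most a constant times the projection of $\nu_{G_N}$ to $\R^{m-1}$. It gives no mass to the coordinate hyperplanes, and it gives mass $O(\eps_N^{-1}\sup_D\nu_{W_N}(D))=o(1)$ to each dyadic box. The cumulant condition has just been checked. By the induction hypothesis, $W_N'$ is asymptotically normal.

Proposition \ref{adding} now shows that $W_N=F_N+G_N$ is asymptotically normal. \qed

\section{A Central Limit Theorem for Borel Sets}

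\subsection{The Action by Shears}
Write $x=(x',x_n)$ with $x'\in\R^{n-1}$. For $t\in\R^{n-1}$, define $u_t\in\SL(n,\R)$ by $u_tx=(x',x_n+t\cdot x')$. This gives actions of $\R^{n-1}$ on $L^2(\R^n)$ and on $X_n$, related by $S(f\circ u_t)(\Lambda)=S(f)(u_t\Lambda)$.

Let $f^\sharp(x',\eta)$ be the Fourier transform of $f$ in the last variable. Composition with $u_t$ multiplies $f^\sharp$ by $e(\eta\,t\cdot x')$. So the spectral measure $\nu_f$ is the image of $|f^\sharp|^2\dd x'\dd\eta$ under $(x',\eta)\mapsto\eta x'$, and it gives no mass to the coordinate hyperplanes.

If $\eta x'$ lies in a given dyadic box $D$, then each ratio $|x_i/x_1|$, $2\le i\le n-1$, is confined to two dyadic ranges. Plancherel's theorem in the last variable therefore gives
\begin{equation}\label{boxsector}
\nu_f(D)\le2^{n-2}\sup_{\mathbf k}\int_{C_{\mathbf k}}f^2 .
\end{equation}

\begin{prop}\label{cltfunctions}
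Let $(f_N)$ be a sequence in $\B$, bounded in $L^2$, with $[f_N]\to0$. Suppose that
\begin{gather}
\sup_D\nu_{f_N}(D)\longrightarrow0,\label{spread}\\
\sup_{g_1,\dots,g_4\in\SL(n,\R)}|I_M(f_N\circ g_1,\dots,f_N\circ g_4)|\longrightarrow0\quad\text{for every }M\in\G.\label{Gsmall}
\end{gather}
Then $S(f_N)$ is asymptotically normal, and the sequence $S(f_N)^4$ is uniformly integrable.
\end{prop}

\begin{proof}
The operator $S$ is bounded and intertwines the two actions, hence also their spectral projections. Thus $\nu_{S(f)}\le\|S\|^2\nu_f$. The quantities $\|f\|_2$ and $[f]$ are invariant under $\SL(n,\R)$. By Proposition \ref{cumformula} and dominated convergence in $M$, the joint fourth cumulants of translates of $S(f_N)$ tend to $0$ uniformly. So Theorem \ref{fourth} applies.

Along any subsequence where the variance tends to a limit $v$, we have $S(f_N)\Rightarrow N(0,v)$ and $\E S(f_N)^4\to3v^2$. This implies uniform integrability.
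\end{proof}

Conditions \eqref{spread} and \eqref{Gsmall} are unaffected if $f_N$ is changed by $o(1)$ in $L^2$. For the second, this follows from \eqref{cM}.

\subsection{Proof of Theorem \ref{main}: Sufficiency}
For the rest of the proof, we assume \eqref{sector} and put
\[
f_N=\frac{\one_{A_N}+\one_{-A_N}}{2\sqrt{V_N}} .
\]
Then $S(f_N)=(\#(\Lambda\cap A_N)-V_N)/\sqrt{V_N}$ and $\F f_N=c_{A_N}/\sqrt{V_N}$. Condition \eqref{lind} says exactly that $(\F f_N)$ is flat.

We have $1/2\le\|f_N\|_2^2\le1$ and $\|f_N\|_\infty\le V_N^{-1/2}$, so $(f_N)$ is flat. By \eqref{sector} and \eqref{boxsector}, it satisfies \eqref{spread}. Since $\|\F f_N\|_\infty\le\sqrt{V_N}$, we also have, for any $R>0$,
\begin{equation}\label{energy}
\|f_N\|_\infty^2\|\F f_N\|_4^4\le\frac{R^2}{V_N}+\int_{\{|\F f_N|>R\}}(\F f_N)^2 .
\end{equation}

Now suppose that \eqref{lind} holds. Then the right-hand side of \eqref{energy} tends to $0$, and Lemma \ref{generic} gives \eqref{Gsmall}. By Lemma \ref{truncate}, there are $f_N'$ with $\|f_N-f_N'\|_2\to0$ and $[f_N']\to0$. Proposition \ref{cltfunctions} shows that $S(f_N')$ is asymptotically normal, and hence so is $S(f_N)$. Since $\|S(f_N)\|_2\asymp1$, this proves \eqref{clt}. \qed

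\subsection{Proof of Theorem \ref{main}: Necessity}
Let $n\ge6$ and assume \eqref{clt}. We must show that $(\F f_N)$ is flat, and we may pass to subsequences. So assume that $\|S(f_N)\|_2^2\to v>0$. Then $S(f_N)\Rightarrow N(0,v)$, and $S(f_N)^2$ is uniformly integrable.

We will find $h_N$, close to $f_N$ in $L^2$, for which $S(h_N)^4$ is uniformly integrable. Its fourth cumulant must then tend to $0$, and Proposition \ref{cumformula} will finish the proof.

\subsubsection{Removing the Large Values of $\F f_N$}
Let $W_N=S(\F f_N)$. By \eqref{poisson}, it has the same law as $S(f_N)$. If $L_N\to\infty$ slowly enough, then $W_N'=W_N\one_{\{|W_N|\le L_N\}}$ is bounded in $L^5$, and $\|W_N-W_N'\|_2\to0$. By \eqref{second},
\[
\F f_N=\tfrac12\zeta(n)(Z^*Z)^{-1}S^*W_N .
\]
By interpolation, $S$ is bounded on $L^{5/4}$, so $S^*$ is bounded on $L^5$. The operator $Z$ is invertible on $L^{5/4}$ and, as $n\ge6$, on $L^5$. Replacing $W_N$ by $W_N'$, we see that $\F f_N$ is within $o(1)$ in $L^2$ of a sequence $\phi_N$ bounded in $L^5$.

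The sequence $\F\phi_N$ is flat, because $(f_N)$ is. Subtract from it the function $r_N$ given by Lemma \ref{truncate}, which satisfies $\|\F r_N\|_5\to0$. We obtain $h_N$ with
\begin{equation}\label{hN}
\|h_N-f_N\|_2\to0,\qquad\|h_N\|_\infty\to0,\qquad\|\F h_N\|_5\ll1 .
\end{equation}
In particular, the right-hand side of \eqref{energy} is $O(R^{-3})+o(1)$ for every $R$. By Lemma \ref{generic} and \eqref{cM},
\begin{equation}\label{oneslot}
\sup_{\|g_i\|_2\le1}|I_M(h_N\circ g,g_2,g_3,g_4)|\longrightarrow0\qquad(M\in\G),
\end{equation}
uniformly in $g\in\SL(n,\R)$.

\subsubsection{Separating the Small Values of $\F h_N$}
Pass to a subsequence along which $\int_{\{|\F h_N|\le1/k\}}(\F h_N)^2$ converges for every $k\ge1$, say to $m_k$. Choose $\eps_N\to0$ so slowly that $\int_{\{|\F h_N|\le\eps_N\}}(\F h_N)^2\to\inf_km_k$. For $0<\delta<1$, define $p_N$, $q_N$ and $b_N=b_N^\delta$ by
\[
\F p_N=\F h_N\cdot\one_{\{|\F h_N|\le\eps_N\}},\qquad q_N=h_N-p_N,\qquad\F b_N=\F h_N\cdot\one_{\{\delta<|\F h_N|\le1/\delta\}} .
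\]
By the choice of $\eps_N$ and the $L^5$ bound in \eqref{hN},
\begin{equation}\label{eta}
\eta(\delta):=\limsup_{N\to\infty}\big(\|q_N-b_N\|_2+\|\F(q_N-b_N)\|_4\big)\longrightarrow0\qquad(\delta\to0).
\end{equation}
The function $\F b_N$ is bounded by $1/\delta$ and vanishes outside a set of volume $O(\delta^{-2})$, and $\|\F b_N\|_1\ll1/\delta$. Hence, for any sequence with $\|g_N\|_2\ll1$,
\begin{equation}\label{orth}
\limsup_{N\to\infty}|\langle g_N,q_N\rangle|\ll\eta(\delta)+\delta^{-1}\limsup_{N\to\infty}\|\F g_N\|_\infty .
\end{equation}

\begin{lemma}\label{pieces}
The sequences $(p_N)$ and $(q_N)$ are flat, and $(p_N)$ satisfies \eqref{spread} and \eqref{Gsmall}.
\end{lemma}

\begin{proof}
Let $\|g_N\|_1,\|g_N\|_2\le1$, so that $|\F g_N|\le1$. For fixed $k\ge1$, define $g_N'$ by
\[
\F g_N'=\F g_N\cdot\left(1-\big(1-(\F g_N)^2\big)^k\right).
\]
This is a linear combination of convolution powers of $g_N$, so $\|g_N'\|_1\le2^k$. Also $\|\F g_N'\|_1\le k\int|\F g_N|^3\le k$. It follows that $\langle g_N',h_N\rangle\to0$ and $\langle g_N',p_N\rangle\to0$, whence $\langle g_N',q_N\rangle\to0$.

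On the other hand, $\|g_N-g_N'\|_2\le1$ and $\|\F(g_N-g_N')\|_\infty\le k^{-1/2}$. Apply \eqref{orth} to $g_N-g_N'$, let $k\to\infty$, and then let $\delta\to0$. We get $\langle g_N,q_N\rangle\to0$. So $(q_N)$ is flat, and hence so is $(p_N)$.

Next, let $D=D_N$ be any dyadic box. Choose a smooth $\psi_D$, even in each variable, with $\one_D\le\psi_D\le1$ and supported on $3^{n-1}$ dyadic boxes. We take all $\psi_D$ to be coordinatewise dilates of one function. The corresponding spectral multiplier $\Psi$ is then an integral of the operators $f\mapsto f\circ u_t$ against a real kernel of bounded $L^1$ norm. So $\|\F\Psi p_N\|_\infty\ll\eps_N$, and \eqref{orth} gives $\langle\Psi p_N,q_N\rangle\to0$. Since $\Psi$ is a positive operator,
\[
\nu_{p_N}(D)\le\langle\Psi p_N,p_N\rangle\le\langle\Psi h_N,h_N\rangle+o(1)=o(1).
\]
This proves \eqref{spread}.

Finally, write $p_N=h_N-(q_N-b_N)-b_N$ in the first argument of $I_M(p_N\circ g_1,\dots,p_N\circ g_4)$. The first term contributes $o(1)$ by \eqref{oneslot}. The second contributes $O_M(\eta(\delta))+o(1)$ by \eqref{cM}. For the third, use \eqref{dualM}, bound the second factor by its supremum, fix the argument of the first, and apply the Cauchy--Schwarz inequality to the remaining two. This gives a contribution
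\[
\ll_M\|\F b_N\|_1\|\F p_N\|_\infty\|p_N\|_2^2\ll\eps_N/\delta .
\]
Letting $N\to\infty$ and then $\delta\to0$, we obtain \eqref{Gsmall}.
\end{proof}

\subsubsection{Uniform Integrability}
By Lemmas \ref{truncate} and \ref{pieces}, there are $p_N'$ with $\|p_N-p_N'\|_2\to0$ and $[p_N']\to0$. By Proposition \ref{cltfunctions}, $S(p_N')^4$ is uniformly integrable.

Put $q_N'=h_N-p_N'$. Then $\|q_N'\|_4\to0$. Both $\F p_N$ and $\F p_N'$ tend to $0$ in $L^4$, so \eqref{eta} also holds with $q_N'$ in place of $q_N$. Fix $\delta$ with $\eta=\eta(\delta)\le1$, and let $z_N=b_N\one_{\{|b_N|>1\}}$.

For each $\eps>0$, the set $\{|b_N|>\eps\}$ has bounded volume. As $(q_N)$ is flat, \eqref{eta} gives $\limsup\|b_N\one_{\{|b_N|>\eps\}}\|_2\le\eta$. Consequently,
\[
\limsup_{N\to\infty}\|z_N\|_2\le\eta,\qquad\limsup_{N\to\infty}\|b_N-z_N\|_4^4\le\eta^2 .
\]
Also $\|\F z_N\|_4\le\|z_N\|_{4/3}\le\|z_N\|_2^{3/2}$ by the Hausdorff--Young inequality. Applying \eqref{rosenthal} to $q_N'-b_N+z_N$, we get
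\[
\limsup_{N\to\infty}\|S(q_N')-S(b_N)+S(z_N)\|_4\ll\eta^{1/2}.
\]
For fixed $\delta$, Lemma \ref{fifth} applies to $\F b_N$. It also applies to $z_N$, because $|z_N|\le\|\F b_N\|_1\ll1/\delta$. In view of \eqref{poisson}, $S(b_N)-S(z_N)$ is therefore bounded in $L^5$. Since $\eta$ can be made arbitrarily small, $S(q_N')^4$ is uniformly integrable. Hence so is $S(h_N)^4$.

We know that $S(h_N)\Rightarrow N(0,v)$, so it follows that $\cum_4(S(h_N))\to0$. In \eqref{cumeq}, the first term and the error term tend to $0$ by \eqref{hN}. The sum over $\G$ tends to $0$ by \eqref{oneslot} and dominated convergence. Therefore $\|Z\F h_N\|_4\to0$, and so $\|\F h_N\|_4\to0$. Thus $(\F h_N)$ is flat, and so is $(\F f_N)$. This completes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{cor}}
Condition \eqref{lind} holds as soon as $\|\F\one_{A_N}\|_4^4=o(V_N^2)$. To estimate this norm, partition a set $A$ of finite volume into pieces $A^k$ of volume $v_k$, using either the dyadic boxes in $\R^n$ or the sectors $2^k\le|x_2/x_1|<2^{k+1}$. In both cases we have the Littlewood--Paley inequality
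\begin{equation}\label{LP}
\|\F\one_A\|_4^4\ll\int\Big(\sum_k|\F\one_{A^k}|^2\Big)^2=\sum_{k,l}\|\one_{A^k}*\one_{A^l}\|_2^2\le\sum_{k,l}v_kv_l\,\|\one_{A^k}*\one_{A^l}\|_\infty .
\end{equation}
For boxes, the first step is \cite[Chap.~IV, Thm.~5]{stein}. For sectors, take $\psi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,2]$. The functions $\sum_k\pm\psi(2^{-k}|x_2/x_1|)$ are uniformly bounded multipliers of $L^{4/3}$ by the Marcinkiewicz theorem \cite[Chap.~IV, \S6]{stein}. The first step then follows from Khintchine's inequality and duality.

In case iii), condition \eqref{sector} is clear, and \eqref{LP} gives $\|\F\one_{A_N}\|_4^4\ll V_N^2\sup_kv_k=o(V_N^2)$.

In cases i) and ii), the product $|x_1\cdots x_n|$ is bounded on the sets $A_N$. We use boxes, indexed by $k\in\Z^n$. A box meeting $A_N$ has $2^{k_1+\dots+k_n}\ll1$. So $v_k\ll1$, and
\[
\|\one_{A^k}*\one_{A^l}\|_\infty\ll\prod_{i=1}^n2^{\min\{k_i,l_i\}}\ll2^{-\|k-l\|_1/2}.
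\]
Now \eqref{LP} gives $\|\F\one_{A_N}\|_4^4\ll\sum_kv_k^2\ll V_N$, which proves \eqref{lind}. It remains to check \eqref{sector} in these two cases.

In case i), write $a_t=\diag(e^{w_1t},\dots,e^{w_nt})$, and order the coordinates so that $w_1\ne w_2$. Enlarge $B$ to a cube such that $A_N\subset\bigcup_{j\in\Z}a_jB$. The part of $B$ where $u\le|x_2/x_1|<2u$ has volume $O(\min\{u,1/u\})$, and $a_j$ multiplies this ratio by $e^{(w_2-w_1)j}$. Summing over $j$, we find that $\vol(A_N\cap C_{\mathbf k})\ll1$.

In case ii), split $C_{\mathbf k}$ according to the dyadic size of $x_1$. On each piece, $|x_1\cdots x_{n-1}|$ is comparable to a number $P$, and these numbers form a geometric progression. The piece meets $A_N$ in volume $O(\min\{1,T_NP\})$, and it misses $A_N$ unless $P\ll T_N^{n-1}$. Hence $\vol(A_N\cap C_{\mathbf k})\ll\log T_N=o(V_N)$.

The corollary now follows from Theorem \ref{main}. \qed

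\begin{thebibliography}{99}\small
\bibitem{ADG} G. Aggarwal, S. Das and A. Ghosh, \emph{Effective multi-equidistribution for translates of unipotent flows and central limit theorems in inhomogeneous Diophantine approximation}, arXiv:2605.00507.
\bibitem{BEG} M. Bj\"orklund, M. Einsiedler and A. Gorodnik, \emph{Quantitative multiple mixing}, J. Eur. Math. Soc. 22 (2020).
\bibitem{BFG} M. Bj\"orklund, R. Fregoli and A. Gorodnik, \emph{Central limit theorems in multiplicative Diophantine approximation}, arXiv:2601.13726.
\bibitem{BG2} M. Bj\"orklund and A. Gorodnik, \emph{Central limit theorems for Diophantine approximants}, Math. Ann. 374 (2019).
\bibitem{BG3} M. Bj\"orklund and A. Gorodnik, \emph{Counting in generic lattices and higher rank actions}, arXiv:2101.04931.
\bibitem{das} S. Das, \emph{Central limit theorems for lattice point counting on tessellated domains}, arXiv:2406.05429.
\bibitem{DFV} D. Dolgopyat, B. Fayad and I. Vinogradov, \emph{Central limit theorems for simultaneous Diophantine approximations}, J. \'Ec. polytech. Math. 4 (2017).
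\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. 147 (1998).
\bibitem{FS} C. Foia\c s and \c S. Str\u atil\u a, \emph{Ensembles de Kronecker dans la th\'eorie ergodique}, C. R. Acad. Sci. Paris 267 (1968).
\bibitem{gowers} W. T. Gowers, \emph{A new proof of Szemer\'edi's theorem for arithmetic progressions of length four}, Geom. Funct. Anal. 8 (1998).
\bibitem{holm} K. Holm, \emph{A central limit theorem for counting functions related to symplectic lattices and bounded sets}, arXiv:2205.12637.
\bibitem{klartag} B. Klartag, \emph{Poisson approximation of random lattices}, arXiv:2605.10479.
\bibitem{NP} D. Nualart and G. Peccati, \emph{Central limit theorems for sequences of multiple stochastic integrals}, Ann. Probab. 33 (2005).
\bibitem{parreau} F. Parreau, \emph{On the Foia\c s and Stratila theorem}, arXiv:2312.07968.
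\bibitem{rogers} C. A. Rogers, \emph{Mean values over the space of lattices}, Acta Math. 94 (1955).
\bibitem{SZ} R. Salem and A. Zygmund, \emph{On lacunary trigonometric series}, Proc. Nat. Acad. Sci. U.S.A. 33 (1947).
\bibitem{schmidt60} W. M. Schmidt, \emph{A metrical theorem in geometry of numbers}, Trans. Amer. Math. Soc. 95 (1960).
\bibitem{schmidt68} W. M. Schmidt, \emph{Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height}, Duke Math. J. 35 (1968).
\bibitem{siegel} C. L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. 46 (1945).
\bibitem{stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\bibitem{SS} A. Str\"ombergsson and A. S\"odergren, \emph{On the generalized circle problem for a random lattice in large dimension}, Adv. Math. 345 (2019).
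\bibitem{volny} D. Voln\'y, \emph{A central limit theorem for fields of martingale differences}, arXiv:1504.02439.
\end{thebibliography}
\end{document}
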